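\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the Ginzburg-Landau limit for simplified nematic liquid crystal flows in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du, Huang and Wang proved that, on a smooth bounded planar domain and for any compact target manifold, weak solutions of the Ginzburg-Landau approximation subconverge to a weak solution of the simplified Ericksen-Leslie system. We give a short, elementary proof of this theorem. A pointwise lower bound for the Hessian of the potential, valid on the whole ambient space, yields a small energy $H^2$-estimate by integration by parts. The finitely many concentration points are then removed by making the test field constant near each of them. No clearing-out lemma, $L^p$ elliptic theory or analysis of stress defect measures is needed.
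\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^2$ is a smooth bounded domain, $\N\subset\R^L$ is a smooth compact submanifold without boundary, $0<T\le\infty$, and $Q_T=\Omega\times(0,T)$. The simplified Ericksen-Leslie system for a velocity $u:Q_T\to\R^2$, a director $v:Q_T\to\N$ and a pressure $p$ reads
\begin{equation}\label{EL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla p=-\nabla\cdot(\nabla v\odot\nabla v),\\
\nabla\cdot u=0,\\
v_t+u\cdot\nabla v=\Delta v+A(v)(\nabla v,\nabla v).
\end{cases}
\end{equation}
Here $(\nabla v\odot\nabla v)_{ij}=\langle\pa_iv,\pa_jv\rangle$ and $A$ is the second fundamental form of $\N$. If $P(y)$ denotes the orthogonal projection onto $T_y\N$, then $A(v)(\nabla v,\nabla v)=-\pa_i(P(v))\pa_iv$, with summation over repeated indices. Thus $\N$-valued $H^2_\loc$ maps satisfy
\begin{equation}\label{tang}
P(v)\Delta v=\Delta v+A(v)(\nabla v,\nabla v).
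\end{equation}

Two targets are of physical interest.
\begin{enumerate}
\item[(1)] The choice $\N=\mathbb S^2$ gives Lin's model of uniaxial nematics \cite{Lin}. Global weak solutions in the plane were constructed by Lin, Lin and Wang \cite{LLW} and by Hong \cite{Hong}.
\item[(2)] The manifold of orthonormal pairs in $\R^3$ gives a simplified model of biaxial nematics; see \cite{DHW} and its references.
\end{enumerate}

Following Chen and Struwe \cite{CS} and Lin and Liu \cite{LL}, one relaxes the constraint $v\in\N$ by a penalty. Fix $\delta_\N>0$ so small that the nearest point projection $\Pi$ onto $\N$ is smooth on $\{\dist(\cdot,\N)\le2\delta_\N\}$. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s$ for $s\le\delta_\N^2$ and $\chi(s)=4\delta_\N^2$ for $s\ge4\delta_\N^2$. Put
$$
F(y)=\chi\big(\dist^2(y,\N)\big),\qquad F_\ve=\ve^{-2}F,\qquad e_\ve(v)=\frac12|\nabla v|^2+F_\ve(v).
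$$
Note that $F$ is smooth and is constant outside a compact set. The Ginzburg-Landau approximation of \eqref{EL} is
\begin{equation}\label{GL}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla p=-\nabla\cdot(\nabla v\odot\nabla v),\\
\nabla\cdot u=0,\\
v_t+u\cdot\nabla v=\Delta v-DF_\ve(v).
\end{cases}
\end{equation}

Our aim is to give a simple proof that \eqref{GL} converges to \eqref{EL} as $\ve\to0$. Let $\mathcal V$ be the space of divergence free fields in $C_0^\infty(\Omega,\R^2)$, and let ${\bf H}$ and ${\bf J}$ be its closures in $L^2$ and $H^1_0$. Both systems are supplemented by
\begin{equation}\label{data}
(u,v)|_{t=0}=(u_0,v_0)\in{\bf H}\times H^1(\Omega,\N),\qquad (u,v)=(0,v_0)\ \text{ on }\pa\Omega\times(0,T).
\end{equation}
We write $L^q_tE$ for $L^q(0,T;E)$ and $\|\cdot\|_q$ for a spatial $L^q$-norm. If $T=\infty$, all spaces and convergences are understood on bounded time intervals. For $v\in H^1(\Omega,\N)$, the weak form of the right side of \eqref{tang} is
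$$
\mathcal T(v,\phi)=\int_\Omega\big(\langle A(v)(\nabla v,\nabla v),\phi\rangle-\nabla v:\nabla\phi\big).
$$

\begin{definition}
A weak solution of \eqref{EL}, \eqref{data} is a pair $u\in L^\infty_t{\bf H}\cap L^2_t{\bf J}$, $v\in L^2_tH^1(\Omega,\N)$, with $v-v_0\in L^2_tH^1_0$, such that
\begin{align}
\int_{Q_T}\big(\langle u\cdot\nabla u,\xi\varphi\rangle-\langle u,\xi'\varphi\rangle+\xi\nabla u:\nabla\varphi\big)
&=\xi(0)\int_\Omega\langle u_0,\varphi\rangle+\int_{Q_T}\xi\,(\nabla v\odot\nabla v):\nabla\varphi,\label{wu}\\
\int_{Q_T}\big(\langle u\cdot\nabla v,\xi\phi\rangle-\langle v,\xi'\phi\rangle\big)
&=\xi(0)\int_\Omega\langle v_0,\phi\rangle+\int_0^T\xi\,\mathcal T(v,\phi)\,dt\label{wv}
\end{align}
for all $\varphi\in\mathcal V$, $\phi\in C_0^\infty(\Omega,\R^L)$ and $\xi\in C^\infty([0,T])$ with $\xi(T)=0$. For \eqref{GL}, we let $v$ take values in $\R^L$ and replace $A(v)(\nabla v,\nabla v)$ by $-DF_\ve(v)$.
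\end{definition}

Every term that is not quadratic in $\nabla v$ is continuous in $(\varphi,\phi)\in{\bf J}\times H^1_0$. So the identities extend to these test functions, which are the ones used in \cite{DHW}, with the two quadratic terms defined by continuous extension.

The following is the main theorem of Du, Huang and Wang \cite[Theorem 1.2]{DHW}.

\begin{theorem}\label{main}
Let $\ve_k\to0$, and let $(u^k,v^k)$ be weak solutions of \eqref{GL}, \eqref{data} with $\ve=\ve_k$. Then, along a subsequence,
$$
u^k\wto u,\qquad v^k\wto v\qquad\text{in }L^2(0,T;H^1(\Omega)),
$$
where $(u,v)$ is a weak solution of \eqref{EL}, \eqref{data}. In particular, \eqref{EL}, \eqref{data} has a weak solution.
\end{theorem}

For $\N=\mathbb S^2$ on the torus, this was proved earlier by Kortum \cite{Kortum} with the concentration-cancellation method of DiPerna and Majda. Both \cite{Kortum} and \cite{DHW} work at fixed times, following Lin and Wang \cite{LW}, and both obtain small energy compactness in stages. A rescaling argument first shows that $v^k$ is uniformly close to $\N$. The equation is then split into equations for $\Pi(v^k)$ and $\dist(v^k,\N)$, which are handled by $W^{2,4/3}$-estimates and a further energy estimate. After that, \cite{DHW} uses Pohozaev identities on discs to exclude concentration, first of the potential energy and then of each component of the Hopf differential. The Pohozaev method is also used in the extensions \cite{DW} and, most recently, \cite{DLS}.

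We replace these steps by two observations. The first is that
$$
D^2F_\ve\ge-K\big(|DF_\ve|+F_\ve\big)\,\mathbb I\qquad\text{on all of }\R^L,
$$
with $K$ independent of $\ve$. Since this holds far from $\N$ as well, we never need to know in advance where $v^k$ takes its values. Integration by parts and the embedding $W^{1,1}_0\subset L^2$ then give an $H^2$-bound directly. The second is that the stress $\nabla v\odot\nabla v-e_\ve(v)\mathbb I_2$ has divergence bounded in $L^1$. A test field can therefore be made constant near the concentration points, by a change of size $O(r)$ in $L^\infty$, at a cost $O(r)$. This treats the potential energy and the Hopf differential at once.

These observations have classical roots. The $H^2$-estimate is an integrated form of the Bochner inequality of \cite{CS}, closed by absorption as in Struwe \cite{Struwe}. The preprint \cite{DMS} combines parabolic versions of these two tools for $\N=\mathbb S^2$, but treats the set where the director is far from the sphere separately, by Egorov's theorem; we use no result from it. The divergence identity for the stress is the one behind the Pohozaev identities of \cite{DHW}, and the second observation is a form of the familiar fact that a planar field of measures whose divergence is a measure has no atoms. The separation of times with small and large tension comes from \cite{LW}.

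The same argument gives the companion result \cite[Theorem 1.3]{DHW}.

\begin{theorem}\label{second}
Let $(u^k,v^k)$ be weak solutions of \eqref{EL}, \eqref{data} with data $(u^k_0,v^k_0)\wto(u_0,v_0)$ in $L^2\times H^1$, and suppose that
\begin{equation}\label{bound}
\sup_k\Big\{\operatorname*{ess\,sup}_{0<t<T}\int_\Omega\big(|u^k|^2+|\nabla v^k|^2\big)+\int_{Q_T}\big(|\nabla u^k|^2+|v^k_t+u^k\cdot\nabla v^k|^2\big)\Big\}<\infty.
\end{equation}
Then a subsequence converges weakly in $L^2(0,T;H^1(\Omega))$ to a weak solution of \eqref{EL}, \eqref{data} with data $(u_0,v_0)$.
\end{theorem}

In \cite{DHW} the first integral in \eqref{bound} is printed over $Q_t$, but the proof there uses it as a bound on time slices, as stated here. For Theorem \ref{second} we rely, like \cite{DHW}, on the regularity theory of Sharp and Topping \cite{ST}. The proof of Theorem \ref{main}, in Sections 2 and 3, does not use it. Existence and the energy law for \eqref{GL} at fixed $\ve$ are taken as known in \cite{DHW}; for completeness we verify them in the appendix.

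\section{Estimates for the Ginzburg-Landau equation with $L^2$ tension}

In this section there is no time variable. We consider $H^1$ solutions of
\begin{equation}\label{static}
\Delta v-f=\tau\in L^2,\qquad f=DF_\ve(v).
\end{equation}
Since $f$ is bounded for each fixed $\ve$, such solutions belong to $H^2_\loc$.

\begin{lemma}\label{hess}
There is $K>0$, depending only on $F$, such that for all $\ve>0$ and $y,z\in\R^L$,
$$
D^2F_\ve(y)(z,z)\ge-K\big(|DF_\ve(y)|+F_\ve(y)\big)|z|^2.
$$
\end{lemma}

\pf Both sides carry the factor $\ve^{-2}$, so take $\ve=1$. Let $d=\dist(y,\N)$. If $d\le\delta_\N$, then $|DF(y)|=2d$. Moreover $D^2F(\Pi(y))\ge0$, because $F$ is minimal on $\N$. As $D^2F$ is Lipschitz, $D^2F(y)(z,z)\ge-Cd|z|^2$. If $d>\delta_\N$, then $F(y)\ge\delta_\N^2$, and it suffices that $D^2F$ is bounded.
\endpf

\begin{lemma}\label{small}
There are $\delta_0\in(0,1)$ and $C>0$, depending only on $F$, with the following property. If $v$ solves \eqref{static} in a disc $B$ and $\int_Be_\ve(v)\le\delta_0^2$, then for all $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$,
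$$
\|\eta\nabla^2v\|_2+\|\eta f\|_2\le C\big(\|\tau\|_2+\|\nabla\eta\|_\infty\big).
$$
\end{lemma}

\pf Write $e=e_\ve(v)$ and introduce the finite quantities
$$
Y=\|\eta\nabla^2v\|_2+\|\eta f\|_2,\qquad Z=\|\eta e\|_2,\qquad M=\|\nabla\eta\|_\infty.
$$
We have $|\nabla e|\le|\nabla v|(|\nabla^2v|+|f|)$ and $\|\nabla v\|_{L^2(B)}\le\sqrt2\,\delta_0$. Hence the planar Sobolev inequality gives
\begin{equation}\label{Z}
Z\le C\|\nabla(\eta e)\|_1\le C(\delta_0Y+M).
\end{equation}
Expanding $|\tau|^2=|\Delta v-f|^2$ gives the identity
$$
|\nabla^2v|^2+|f|^2=|\tau|^2-2D^2F_\ve(v)(\pa_iv,\pa_iv)
+\pa_i\big(\langle\pa_jv,\pa_{ij}v\rangle-\langle\pa_iv,\Delta v\rangle+2\langle\pa_iv,f\rangle\big),
$$
which holds in distributions for $v\in H^2_\loc$ by approximation. By Lemma \ref{hess}, the second term on the right is at most $4K(|f|+e)e$. Testing with $\eta^2$, we obtain
$$
\tfrac12Y^2\le\|\eta\tau\|_2^2+4K(Y+Z)Z+CMY,
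$$
and so, by Young's inequality,
\begin{equation}\label{Y}
Y\le C\big(\|\eta\tau\|_2+Z+M\big).
\end{equation}
Insert \eqref{Z} into \eqref{Y}, and choose $\delta_0$ small enough to absorb $C\delta_0Y$.
\endpf

Next define the stress $S_\ve(v)=\nabla v\odot\nabla v-e_\ve(v)\mathbb I_2$. For a solution of \eqref{static}, the product rule gives $\pa_i(S_\ve(v))_{ij}=\langle\tau,\pa_jv\rangle$, that is,
\begin{equation}\label{div}
\int_\Omega S_\ve(v):\nabla X=-\int_\Omega\langle\tau,X\cdot\nabla v\rangle\qquad\text{for all }X\in C_0^\infty(\Omega,\R^2).
\end{equation}
For $\N$-valued maps we write $S(v)=\nabla v\odot\nabla v-\frac12|\nabla v|^2\mathbb I_2$.

\begin{lemma}\label{compact}
Let $\ve_k\to0$, and let $v^k$ solve \eqref{static} in $\Omega$ with $\ve=\ve_k$ and $\tau=\tau^k$. Assume that $v^k\to v$ in $L^2(\Omega)$ and
$$
\sup_k\Big(\int_\Omega e_{\ve_k}(v^k)+\|\tau^k\|_2\Big)<\infty.
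$$
Then $v\in H^1(\Omega,\N)$, and for all $X\in C_0^\infty(\Omega,\R^2)$ and $\phi\in C_0^\infty(\Omega,\R^L)$,
\begin{equation}\label{limits}
\int_\Omega S_{\ve_k}(v^k):\nabla X\to\int_\Omega S(v):\nabla X,\qquad
\int_\Omega\langle P(v)\tau^k,\phi\rangle\to\mathcal T(v,\phi).
\end{equation}
\end{lemma}

\pf The energy bound gives $v\in H^1$ and $\int_\Omega F(v)=0$, so $v$ takes values in $\N$. The limits in \eqref{limits} depend only on $v$, so we may pass to subsequences. Assume then that $e_{\ve_k}(v^k)\,dx\wto\mu$ as Radon measures in $\Omega$. The set
$$
\Sigma=\big\{a\in\Omega:\mu(\{a\})\ge\delta_0^2\big\}
$$
is finite.

\medskip\noindent{\it Step 1. Away from $\Sigma$.}
Each point of $\Omega\setminus\Sigma$ is the center of a disc $B\Subset\Omega$ with $\mu(\overline B)<\delta_0^2$, and Lemma \ref{small} applies in $B$ for large $k$. Thus, locally in $\Omega\setminus\Sigma$, the maps $v^k$ are bounded in $H^2$ and $f^k=DF_{\ve_k}(v^k)$ is bounded in $L^2$. By Rellich's theorem, $v^k\to v$ locally uniformly and in $H^1_\loc$ there.

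On a compact subset of $\Omega\setminus\Sigma$ we therefore have $\dist(v^k,\N)\le\delta_\N$ for large $k$. Then $f^k=2\ve_k^{-2}(v^k-\Pi(v^k))$ is normal to $\N$ at $\Pi(v^k)$, and on that subset
$$
F_{\ve_k}(v^k)=\tfrac14\ve_k^2|f^k|^2\to0\ \text{ in }L^1,\qquad
P(v)f^k=\big(P(v)-P(\Pi(v^k))\big)f^k\to0\ \text{ in }L^2.
$$
Consequently $S_{\ve_k}(v^k)\to S(v)$ in $L^1_\loc(\Omega\setminus\Sigma)$ and $P(v)\tau^k\wto P(v)\Delta v$ in $L^2_\loc(\Omega\setminus\Sigma)$. In view of \eqref{tang}, this proves \eqref{limits} whenever $\nabla X$ and $\phi$ vanish near $\Sigma$.

\medskip\noindent{\it Step 2. Across $\Sigma$.}
Fix $\zeta\in C_0^\infty(B_1)$ equal to $1$ near the origin. For small $r>0$, set
$$
X_r(x)=\sum_{a\in\Sigma}\zeta\Big(\frac{x-a}r\Big)\big(X(x)-X(a)\big),\qquad
\phi_r(x)=\sum_{a\in\Sigma}\zeta\Big(\frac{x-a}r\Big)\phi(x).
$$
Step 1 applies to $X-X_r$ and $\phi-\phi_r$. The remainders are supported in $U_r=\bigcup_{a\in\Sigma}B_r(a)$ and satisfy
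$$
\|X_r\|_\infty+\|\phi_r\|_2\le Cr,\qquad \|\nabla X_r\|_\infty+\|\phi_r\|_\infty+\|\nabla\phi_r\|_2\le C.
$$
By \eqref{div}, uniformly in $k$,
$$
\Big|\int_\Omega S_{\ve_k}(v^k):\nabla X_r\Big|+\Big|\int_\Omega\langle P(v)\tau^k,\phi_r\rangle\Big|
\le\|\tau^k\|_2\big(\|\nabla v^k\|_2\|X_r\|_\infty+\|\phi_r\|_2\big)\le Cr.
$$
For the limit map,
$$
\Big|\int_\Omega S(v):\nabla X_r\Big|+|\mathcal T(v,\phi_r)|\le C\|\nabla v\|_{L^2(U_r)}^2+C\|\nabla v\|_{L^2(U_r)}.
$$
Letting first $k\to\infty$ and then $r\to0$ proves \eqref{limits}.
\endpf

\section{Convergence of the approximate flows}

We now prove Theorem \ref{main}. By a diagonal argument we may assume $T<\infty$. Put
$$
\tau^k=v^k_t+u^k\cdot\nabla v^k=\Delta v^k-DF_{\ve_k}(v^k).
$$
Since $F(v_0)=0$, the energy law (Lemma \ref{fixed}) gives, for a.e. $t$,
\begin{equation}\label{energy}
\int_{\Omega\times\{t\}}\Big(\frac12|u^k|^2+e_{\ve_k}(v^k)\Big)+\int_{Q_t}\big(|\nabla u^k|^2+|\tau^k|^2\big)
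\le E_0:=\frac12\int_\Omega\big(|u_0|^2+|\nabla v_0|^2\big).
\end{equation}
By the equations, $v^k_t$ is bounded in $L^2_tL^1$, and $u^k_t$ is bounded in $L^2_tV^*$, where $V$ is the closure of $\mathcal V$ in $H^3$. The Aubin-Lions lemma yields a subsequence such that
\begin{gather*}
(u^k,v^k)\to(u,v)\ \text{ strongly in }L^2(Q_T)\text{ and weakly in }L^2_tH^1,\\
v^k(t)\to v(t)\ \text{ in }L^2(\Omega)\text{ for a.e. }t,\qquad
\tau^k\wto\tau=v_t+u\cdot\nabla v\ \text{ in }L^2(Q_T).
\end{gather*}
The limit satisfies $u\in L^\infty_t{\bf H}\cap L^2_t{\bf J}$, $v\in L^\infty_tH^1(\Omega,\N)$ and $v-v_0\in L^2_tH^1_0$. As $v\in W^{1,1}(Q_T)$ takes values in $\N$, its first derivatives are tangent to $\N$. Hence
\begin{equation}\label{tau}
P(v)\tau^k\wto P(v)\tau=\tau\qquad\text{in }L^2(Q_T).
\end{equation}

Fix $\varphi\in\mathcal V$ and $\phi\in C_0^\infty(\Omega,\R^L)$, and define functions of time by
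$$
g_k=\Big|\int_\Omega(\nabla v^k\odot\nabla v^k-\nabla v\odot\nabla v):\nabla\varphi\Big|
+\Big|\int_\Omega\langle P(v)\tau^k,\phi\rangle-\mathcal T(v,\phi)\Big|,\qquad \theta_k=\|\tau^k\|_2.
$$

\noindent{\it Claim: $g_k\to0$ in $L^1(0,T)$.}
\medskip

By \eqref{energy}, we have $g_k\le C(1+\theta_k)$ and $\int_0^T\theta_k^2\le E_0$. Fix $m\ge1$. For a.e. $t$, apply Lemma \ref{compact} to the maps $v^k(t)$ with $\theta_k(t)\le m$, if there are infinitely many of them. Since $\mathbb I_2:\nabla\varphi=0$, this shows that
$$
g_k(t)\,{\bf 1}_{\{\theta_k(t)\le m\}}\to0\qquad\text{for a.e. }t.
$$
These functions are bounded by $C(1+m)$, so their integrals tend to zero. On the remaining times,
$$
\int_{\{\theta_k>m\}}g_k\le\frac{2C}m\int_0^T\theta_k^2\le\frac{2CE_0}m.
$$
Letting $k\to\infty$ and then $m\to\infty$ proves the Claim.

\medskip
The Claim gives convergence of the stress term in \eqref{wu}, and the other terms converge by the compactness above. So $(u,v)$ satisfies \eqref{wu}. The director equation for $v^k$ says that
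$$
\int_{Q_T}\big(\langle u^k\cdot\nabla v^k,\xi\phi\rangle-\langle v^k,\xi'\phi\rangle\big)
=\xi(0)\int_\Omega\langle v_0,\phi\rangle+\int_{Q_T}\langle\tau^k,\xi\phi\rangle.
$$
By \eqref{tau} and the Claim, the last integral tends to
$$
\int_{Q_T}\langle\tau,\xi\phi\rangle=\lim_{k\to\infty}\int_{Q_T}\langle P(v)\tau^k,\xi\phi\rangle=\int_0^T\xi\,\mathcal T(v,\phi)\,dt.
$$
This gives \eqref{wv}, so $(u,v)$ is a weak solution. The existence assertion follows because \eqref{GL}, \eqref{data} is solvable for each $\ve$ (Lemma \ref{fixed}). Theorem \ref{main} is proved.
\endpf

\section{Compactness of weak solutions of the limit system}

To prove Theorem \ref{second}, we check that Section 2 also covers maps $v\in H^1(\Omega,\N)$ that solve
\begin{equation}\label{hm}
\Delta v+A(v)(\nabla v,\nabla v)=\tau\in L^2(\Omega)
\end{equation}
in distributions. We use the following result of Sharp and Topping \cite[Theorem 1.1]{ST}: {\it if $B$ is a disc, $v\in H^1(B,\R^L)$, and $-\Delta v=\omega_i\pa_iv+G$ with $\omega_1,\omega_2\in L^2(B,so(L))$ and $G\in L^q(B)$, $1<q<2$, then $v\in W^{2,q}_\loc(B)$.}

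As observed by Rivi\`ere \cite{Riviere}, equation \eqref{hm} has this form. Indeed, one can take $G=-\tau$ and $\omega_i=P(v)\pa_i(P(v))-\pa_i(P(v))P(v)$. The case $q=4/3$ gives $\nabla v\in L^4_\loc$. Hence $\Delta v\in L^2_\loc$ and $v\in H^2_\loc$.

Since $F_\ve(v)=0$ and $DF_\ve(v)=0$, inequalities \eqref{Z} and \eqref{Y} hold with $f=0$ and with $\Delta v$ in place of $\tau$. By \eqref{hm}, $\|\eta\Delta v\|_2\le\|\tau\|_2+CZ$. So the bound for $\|\eta\nabla^2v\|_2$ in Lemma \ref{small} holds for \eqref{hm}, after decreasing $\delta_0$. Identity \eqref{div} holds too, because $A(v)(\nabla v,\nabla v)$ is orthogonal to $\pa_jv$.

The proof of Lemma \ref{compact} now applies to a sequence of solutions of \eqref{hm}, with $f^k=\Delta v^k-\tau^k$. This field is again bounded in $L^2_\loc(\Omega\setminus\Sigma)$ and normal to $\N$ at $\Pi(v^k)=v^k$, and the potential term is identically zero.

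Finally, let $(u^k,v^k)$ be as in Theorem \ref{second}. For a.e. $t$, the map $v^k(t)$ solves \eqref{hm} with $\tau^k=v^k_t+u^k\cdot\nabla v^k$. We repeat Section 3 with \eqref{bound} in place of \eqref{energy}. The initial terms in \eqref{wu}, \eqref{wv} and the condition $v^k-v^k_0\in L^2_tH^1_0$ pass to the limit by weak convergence. This proves Theorem \ref{second}.
\endpf

\appendix
\section{The approximate system for fixed $\ve$}

The facts below are standard and go back to Lin and Liu \cite{LL}, who treat the quartic potential and smoother boundary values. Constants here may depend on $\ve$ and on the data, and we may again assume $T<\infty$.

\begin{lemma}\label{fixed}
For each $\ve>0$, problem \eqref{GL}, \eqref{data} has a weak solution. Every weak solution satisfies $\tau=\Delta v-DF_\ve(v)\in L^2(Q_T)$ and the energy law \eqref{energy}.
\end{lemma}

\pf Let $h$ be the harmonic map into $\R^L$ with the same trace as $v_0$. It is bounded, so $|\nabla h|\le C/\dist(\cdot,\pa\Omega)$. Hardy's inequality then gives
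\begin{equation}\label{hardy}
\|\varphi\cdot\nabla h\|_2\le C\|\nabla\varphi\|_2\qquad\text{for }\varphi\in H^1_0(\Omega,\R^2).
\end{equation}
Let $\mathbb X=L^2_t(H^2\cap H^1_0)\cap H^1_tL^2$. By Ladyzhenskaya's inequality, $u\in L^4(Q_T)$ for $u\in L^\infty_t{\bf H}\cap L^2_t{\bf J}$, and $\nabla z\in L^4(Q_T)$ for $z\in\mathbb X$.

\medskip\noindent{\it Energy law.}
Let $(u,v)$ be a weak solution. For $G\in L^2(Q_T)$, the linear equations
$$
\pm(z_t+u\cdot\nabla z)-\Delta z=G,
$$
with $H^1_0$ data at $t=0$ and at $t=T$ respectively, are solvable in $\mathbb X$. This follows from Galerkin's method and the estimate
$$
\pm\frac d{dt}\|\nabla z\|_2^2+\|\Delta z\|_2^2\le C\|u\|_4^4\|\nabla z\|_2^2+C\|G\|_2^2.
$$
Now $w=v-h\in L^2_tH^1_0$ solves the forward equation weakly, with data $v_0-h$ and $G=-DF_\ve(v)-u\cdot\nabla h$, which lies in $L^2(Q_T)$ by \eqref{hardy}. Testing the difference between $w$ and the solution in $\mathbb X$ against solutions of the backward equation with $z(T)=0$ shows that this difference vanishes. Thus $w\in\mathbb X$, $\tau\in L^2(Q_T)$, and
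$$
\frac d{dt}\int_\Omega e_\ve(v)=-\int_\Omega\langle\tau,w_t\rangle=-\|\tau\|_2^2+\int_\Omega\langle\tau,u\cdot\nabla v\rangle.
$$
By \eqref{div}, the elastic force acts on divergence free test fields as $\varphi\mapsto-\int_{Q_T}\langle\tau,\varphi\cdot\nabla v\rangle$. This functional is continuous on $L^2_t{\bf J}\cap L^4(Q_T)$, by \eqref{hardy} and $\nabla w\in L^4(Q_T)$. So are the viscous and convective terms. After mollifying in time, we may therefore test the momentum equation with $u$ and obtain
$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=-\int_\Omega\langle\tau,u\cdot\nabla v\rangle.
$$
Adding the two identities and integrating in time gives \eqref{energy}.

\medskip\noindent{\it Existence.}
Let ${\bf J}_n$ and $W_n$ be the spans of the first $n$ Stokes and Dirichlet eigenfunctions, and let $\pi_n$ be the $L^2$-projection onto $W_n$. With projected initial data, solve for $u_n\in{\bf J}_n$ and $v_n=h+w_n$, $w_n\in W_n$, the ordinary differential equations
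\begin{gather*}
\pa_tw_n+\pi_n(u_n\cdot\nabla v_n)=\tau_n:=\Delta w_n-\pi_nDF_\ve(v_n),\\
\int_\Omega\big(\langle\pa_tu_n+u_n\cdot\nabla u_n,\varphi\rangle+\nabla u_n:\nabla\varphi\big)
=-\int_\Omega\langle\tau_n,\varphi\cdot\nabla v_n\rangle\qquad(\varphi\in{\bf J}_n).
\end{gather*}
The two identities above hold for $(u_n,v_n,\tau_n)$. Since $DF_\ve$ is bounded, they and \eqref{hardy} bound $u_n$ in $L^\infty_t{\bf H}\cap L^2_t{\bf J}$, $w_n$ in $\mathbb X$, and $\pa_tu_n$ in $L^{4/3}_t{\bf J}^*$. By the Aubin-Lions lemma, a subsequence satisfies $u_n\to u$ in $L^2(Q_T)$, $v_n\to v$ in $L^2_tH^1$, and $\tau_n\wto\Delta v-DF_\ve(v)$ in $L^2(Q_T)$. We pass to the limit for test functions in fixed ${\bf J}_l$ and $W_l$, extend by density, and rewrite the force by \eqref{div}. This gives a weak solution.
\endpf

\end{document}
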